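# Thom spectra and THH: an explicit right adjoint and a splitting criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumberg proved that the Lewis–May Thom spectrum functor on $E_\infty$ maps is a continuous left adjoint, and that $THH(Mf)\simeq Mf\wedge BX_+$ under commutativity hypotheses. We give short, independent proofs of both results. For the first, we write down the right adjoint and check the adjunction pointwise. For the second, we write down one simplicial map and observe that in each degree it is fibrewise multiplication by a unit. This argument needs only an $E_1$ map and a retraction of spectra $THH(Mf)\to Mf$.

## 1. Results and earlier work

Let $\mathscr L$ be the linear isometries operad. Let $G$ be a system of groups or monoids acting on spheres, such as $O$ or $F$. Section 2 recalls the definitions.

**Theorem A** ([Bl, Theorem 1.1]). *The Thom spectrum functor from $\mathscr L$-spaces over $BG$ to commutative $S$-algebras is a continuous left adjoint. It preserves all indexed colimits. In particular, $M(f\otimes K)\cong Mf\otimes K$ for every unbased space $K$.*

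This is a point-set statement, with no goodness, cofibrancy or grouplikeness assumption on $f$ or its domain. In the next statement, $THH$ and smash products are derived, and $\iota\colon Mf\to THH(Mf)$ is the canonical map.

**Theorem B.** *Let $1\le n\le\infty$, and let $f\colon X\to BG$ be a good map of algebras over an $E_n$ operad augmented over $\mathscr L$. Suppose that $X$ is grouplike.*

1. *There is an equivalence $THH(Mf)\simeq Mf\wedge BX_+$ of spectra under $Mf$ if and only if $\iota$ has a retraction in the homotopy category of spectra.*
2. *Such an equivalence exists if $Mf$ is equivalent, as an associative $S$-algebra, to a commutative $S$-algebra.*
3. *If $n=\infty$, it can be chosen to be an equivalence of commutative $S$-algebras.*

Part 3 contains [Bl, Theorem 1.4], and part 2 with $n=2$ is [Bl, Theorem 1.5]. Numbering refers to the 2008 arXiv version.

### Known proofs

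The only earlier proof of Theorem A that I know is Blumberg's. It starts from Lewis's theorems that $M$ preserves colimits, tensors and free algebras. It presents colimits and tensors of algebras as reflexive coequalizers, and then applies the special adjoint functor theorem and the adjoint lifting theorem. As Blumberg remarks, it does not describe the right adjoint.

The $\infty$-categorical analogue follows from the multiplicative theory of [ABG, AB]; see [RSV] and [RSS, §2]. That analogue concerns homotopy colimits and does not give the point-set isomorphisms of Theorem A.

The shortest proofs of the splitting that I know follow two routes.

* **Tensors.** One commutes $M$ with tensors and proves a splitting $X\otimes S^1_+\simeq X\times BX$ of $E_\infty$ groups. This is the route of [Bl, §7.1], related to Schlichtkrull's independent proof [Sch]. Its most economical form is due to Rasekh, Stonek and Valenzuela [RSV]. It requires an $E_\infty$ map.
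* **Change of rings.** One makes the Thom isomorphism an equivalence of algebras, identifies the two resulting actions on $Mf$, and computes a relative smash product. See [Bl, §7.2] and compare [KN, §4].

Blumberg, Cohen and Schlichtkrull [BCS] also prove the splitting for threefold loop maps, by identifying $THH(Mf)$ as a Thom spectrum over a free loop space.

### What is new

Our proof of Theorem A uses none of Lewis's three preservation theorems, no construction of colimits of algebras, and no existence theorem for adjoints. Beyond the foundations needed to define the functor, its input is the fibrewise exponential law. The right adjoint is a point-set counterpart of the space $\mathrm{Pic}(R)_{\downarrow A}$ of Antolín-Camarena and Barthel [AB], and a relative of the orientation spaces of [MQR]. The contribution is to show that this description works strictly in the Lewis–May model, for monoids as well as groups.

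Our proof of Theorem B does not use Theorem A, a universal property of Thom ring spectra, a splitting of $X\otimes S^1_+$, or a change of rings. One map proves both of Blumberg's splittings. Commutativity serves only to supply the retraction and, in part 3, to make the map multiplicative. I have not found the criterion in part 1 in the literature.

The map extends Mahowald's shearing map [Mah], which is its degree-one part. Klang's description of $THH(Mf)$ as homotopy orbits of a conjugation action [Kl, Theorem 5.7] explains why such a criterion should hold. Neither result is assumed.

## 2. Definitions

Spaces are compactly generated weak Hausdorff unless called $k$-spaces. "Compact" includes Hausdorff. Prespectra are indexed on the finite-dimensional subspaces of $U=\mathbb R^\infty$, with structure maps $\sigma$. A spectrum is a prespectrum $E$ for which the maps $E(V)\to\Omega^{W-V}E(W)$ are homeomorphisms. Spectrification $L$ is left adjoint to the inclusion of spectra in prespectra.

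**Thom spectra** [LMS, IX]. As in [Bl], $G$ is a monoid-valued commutative $\mathscr I$-FCP over $F$. Thus we have monoids $G(V)$ acting on $S^V$ by based homotopy equivalences, continuously functorial in isometric isomorphisms. They have unital, associative and commutative Whitney sums compatible with these actions, and the stabilization maps are closed inclusions. Put
$$B_V=B(*,G(V),*),\qquad P_V=B(*,G(V),S^V),\qquad B=BG=\bigcup_V B_V .$$
The projection $p\colon P_V\to B_V$ has a section at infinity. Write $S^V_b$ for its fibre over $b$, and identify the fibre over the base point with $S^V$.

For $f\colon X\to B$, set $X_V=f^{-1}B_V$ and
$$Tf(V)=(X_V\times_{B_V}P_V)/X_V,\qquad \sigma((x,e)\wedge z)=(x,e\oplus z),\qquad Mf=LTf .$$
The map $f$ is *good* if these pullbacks are quasifibrations over $X_V$ whose sections are cofibrations.

**Operations** [MQR, IV.1; LMS, VI–VII]. The space $\mathscr L(j)$ consists of the linear isometries $U^j\to U$. Given $V_1,\dots,V_j\subset U$, write $V=\bigoplus V_i$. An $\mathscr L$-prespectrum $D$ has operations
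$$\ell\colon D(V_1)\wedge\dots\wedge D(V_j)\to D(\ell V),\qquad \ell\in\mathscr L(j),\quad j\ge0 .$$
They commute with the structure maps and satisfy the unit, associativity and equivariance laws of an operad action. They are continuous in the following sense: for fixed $V_i$ and $W$, the point
$$\sigma\big(\ell(d_1,\dots,d_j)\wedge z\big)\in D(W)\tag{1}$$
depends continuously on $(\ell,d_1,\dots,d_j,z)$, where $\ell V\subset W$ and $z\in S^{W-\ell V}$.

An $\mathscr L$-spectrum, or $E_\infty$ ring spectrum, is an $\mathscr L$-prespectrum that is a spectrum. This is the definition by twisted half-smash products, written out. The operations on $D$ extend uniquely to $LD$, and a map from $LD$ to an $\mathscr L$-spectrum preserves the operations exactly when its restriction to $D$ does.

For $b_i\in B_{V_i}$ and $e_i\in P_{V_i}$, let $\ell(b_1,\dots,b_j)\in B_{\ell V}$ and $\ell(e_1,\dots,e_j)\in P_{\ell V}$ be the Whitney sums transported along $\ell\colon V\cong\ell V$. The first formula makes $B$ an $\mathscr L$-space. For an $\mathscr L$-map $f$, the ring structure on $Mf$ is defined by
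$$\ell\big((x_1,e_1),\dots,(x_j,e_j)\big)=\big(\ell(x_1,\dots,x_j),\ \ell(e_1,\dots,e_j)\big).\tag{2}$$
The same formula applies to operads over $\mathscr L$. The functor in Theorem A is $M$ followed by $S\wedge_{\mathscr L}(-)$.

## 3. Proof of Theorem A

The right adjoint will send $E$ to the space of pairs consisting of a point $b\in B$ and a map from the sphere over $b$ to $E$.

We use the **fibrewise exponential law**: the category of $k$-spaces over a compactly generated weak Hausdorff space $C$ is cartesian closed [BB; MS, §1.3]. It has two consequences.

* Pullback along any map $Y\to C$ preserves quotient maps over $C$.
* Let $P\to C$ have a section, and let $Q$ be a based space. The based maps $P_c\to Q$, for all $c\in C$, form a $k$-space $F_C(P,Q)$ over $C$. A lift of a continuous map $Y\to C$ to this space is continuous exactly when its adjoint $Y\times_CP\to Q$ is continuous.

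**Lemma 1.** (a) *Whitney sum is a quotient map from $\prod P_{V_i}$ onto the pullback of $P_{\oplus V_i}$ to $\prod B_{V_i}$. On each fibre it is the collapse of the product of spheres to their smash product.*

(b) *The projection $p\colon P_V\to B_V$ is open.*

*Proof.* (a) Put $H=\prod G(V_i)$. Realization preserves products and pullbacks [May, §11], so the map is
$$B\big(*,H,\textstyle\prod S^{V_i}\big)\to B\big(*,H,\textstyle\bigwedge S^{V_i}\big).$$
This is the realization of a levelwise quotient map, and has the stated effect on fibres.

(b) Fix $(g,t)\in G(V)^q\times\Delta^q$. Identify the fibre over $[g,t]$ with $S^V$ using the nondegenerate representative of that point. The map $s\mapsto[g,s,t]$ is then the action of an element of $G(V)$. It is surjective, as is every homotopy equivalence of a sphere.

So, for open $O\subset P_V$, the preimage of $p(O)$ in $G(V)^q\times\Delta^q$ is the projection of the preimage of $O$ in $G(V)^q\times S^V\times\Delta^q$. It is therefore open. ∎

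### Step 1: the underlying adjunction

For a spectrum $E$, put
$$R_VE=F_{B_V}(P_V,E(V)).$$
If $V\subset W$, then $P_V\times S^{W-V}\to P_W|_{B_V}$ is a quotient map by Lemma 1(a), and remains so after any pullback. Since $E(V)\cong\Omega^{W-V}E(W)$, the rule
$$\phi(e\oplus z)=\sigma(\phi(e)\wedge z)$$
identifies $R_VE$ with the closed subspace of $R_WE$ lying over $B_V$. Define
$$RE=\bigcup_V R_VE\longrightarrow B,$$
with the topology of the union.

To see that the $k$-space $RE$ is weak Hausdorff, we check that any two maps $\phi,\psi\colon K\to RE$ from a compact space agree on a closed set. Passing to a closed subset of $K$, we may assume that they cover the same map to $B$. This map lands in some $B_V$. The set where they differ is the projection of the open set
$$\{(k,e)\in K\times_{B_V}P_V:\ \phi_k(e)\neq\psi_k(e)\}.$$
Since $K$ is compact, this pullback has its ordinary topology. Its projection to $K$ is thus open by Lemma 1(b), as required.

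Now let $f\colon X\to B$ be any map. Compact subsets of $B$ lie in some $B_V$, so $X$ has the topology of the union of the $X_V$. By the exponential law, a continuous lift $x\mapsto\phi_x$ of $f$ to $RE$ is the same as a compatible family of based maps
$$Tf(V)\to E(V),\qquad (x,e)\mapsto\phi_x(e).$$
Such a family is a map of prespectra $Tf\to E$. We obtain a natural bijection
$$\operatorname{Map}_B(X,RE)\cong\operatorname{Map}(Mf,E).\tag{3}$$
Replacing $X$ by $K\times X$ replaces $Tf$ by $K_+\wedge Tf$. So (3) also matches continuous families of maps, and is a homeomorphism.

### Step 2: the operad action

Let $E$ be an $\mathscr L$-spectrum. Given $\ell\in\mathscr L(j)$ and points $\phi_i\colon S^{V_i}_{b_i}\to E(V_i)$ of $RE$, define a point over $\ell(b_1,\dots,b_j)$ by
$$\ell(\phi_1,\dots,\phi_j)\colon\quad \ell(e_1,\dots,e_j)\longmapsto \ell\big(\phi_1(e_1),\dots,\phi_j(e_j)\big).\tag{4}$$
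By Lemma 1(a), this specifies a unique based map on that fibre. Enlarging the $V_i$ gives the same point of $RE$, because the operations commute with the structure maps. For $j=0$, the point is the unit $S^0\to E(0)$. Each operad law follows by evaluating on a point of the fibre and using the same law for Whitney sums and for $E$.

It remains to check continuity. It suffices to do so on a family $(\ell_k,\phi_{1,k},\dots,\phi_{j,k})$ parametrized by a compact space $K$. Choose $V_i$ and $W$ so that, for all $k$, the point $\phi_{i,k}$ lies over $b_{i,k}\in B_{V_i}$ and $\ell_kV\subset W$. Working locally on $K$, extend $\ell_k|_V$ to a continuous family of isometric isomorphisms $\lambda_k\colon V\oplus Z\to W$.

For $e_i\in S^{V_i}_{b_{i,k}}$ and $z\in S^Z$, consider
$$(k,e_1,\dots,e_j,z)\longmapsto\big(k,\lambda_k(e_1\oplus\dots\oplus e_j\oplus z)\big)\in K\times_{B_W}P_W .$$
This is a quotient map: it is a pullback of the map in Lemma 1(a), followed by the homeomorphism induced by $\lambda$. Its composite with the adjoint of the family (4) is
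$$\sigma\Big(\ell_k\big(\phi_{1,k}(e_1),\dots,\phi_{j,k}(e_j)\big)\wedge\lambda_kz\Big),$$
which is continuous by (1). Hence $RE$ is an $\mathscr L$-space over $B$.

### Step 3: the adjunction on algebras

Let $f$ be an $\mathscr L$-map. By (4), a lift $x\mapsto\phi_x$ is an $\mathscr L$-map exactly when
$$\phi_{\ell(x_1,\dots,x_j)}\big(\ell(e_1,\dots,e_j)\big)=\ell\big(\phi_{x_1}(e_1),\dots,\phi_{x_j}(e_j)\big)$$
for all $j\ge0$ and all $\ell$, $x_i$, $e_i$. By (2), this same equation says that $Tf\to E$ preserves the operations. So (3) restricts to a homeomorphism between the spaces of $\mathscr L$-maps.

### Step 4: commutative $S$-algebras

We recall the following from [EKMM, II.1–4]. The functor $J=S\wedge_{\mathscr L}(-)$, from $\mathbb L$-spectra to $S$-modules, has continuous right adjoint $N=F_{\mathscr L}(S,-)$. It preserves the smash product, the unit object and their coherence maps. The commutative monoids in the two categories are the $E_\infty$ ring spectra and the commutative $S$-algebras.

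This adjunction passes to commutative monoids in the usual way [Ke]. For a commutative $S$-algebra $A$, give $NA$ the unit and product adjoint to
$$JS\cong S\to A,\qquad J(NA\wedge_{\mathscr L}NA)\cong JNA\wedge_SJNA\to A\wedge_SA\to A .$$
Taking adjoints verifies the monoid laws, and shows that $E\to NA$ is a monoid map exactly when $JE\to A$ is. Thus $JM$ has continuous right adjoint $RN$.

Finally, let $w\star D$ be the colimit of a diagram $D$ indexed by a weight $w$. Then
$$\operatorname{Map}(JM(w\star D),A)\cong\operatorname{Nat}\big(w,\operatorname{Map}(D,RNA)\big)\cong\operatorname{Nat}\big(w,\operatorname{Map}(JMD,A)\big).$$
This is the universal property of $w\star JMD$. Tensors are the case of a one-object diagram. Theorem A is proved. ∎

## 4. Proof of Theorem B

This section does not use Section 3. We work in the $\infty$-categories of spaces and spectra, so all constructions are derived. Put $A=Mf$.

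### Fibres and the diagonal

For $x\in X$, let $S_x\simeq S$ be the Thom spectrum of $f|_{\{x\}}$, and let $u_x\colon S_x\to A$ be the inclusion. For good maps, the Lewis–May Thom spectrum is naturally the homotopy colimit of its fibres [ABGHR, §3]:
$$A\simeq\operatorname*{colim}_{x\in X}S_x .$$
We use this description only for underlying spectra.

Each $u_x$ determines an element of $\pi_0A$ up to sign, depending only on the component of $x$. By (2), $u_xu_y=\pm u_{xy}$ and $u_1=\pm1$. Since $\pi_0X$ is a group, **every $u_x$ is a unit of $\pi_0A$**.

The Thom diagonal is
$$\delta\colon A\to A\wedge X_+,\qquad (x,e)\mapsto(x,e)\wedge x .$$
Give the target the diagonal operad action, which is the usual model for the smash product of the ring spectra $A$ and $\Sigma^\infty_+X$. Formula (2) shows that $\delta$ commutes with every operation, so it is a map of $E_n$ rings.

The map $\delta$ is induced by the diagonal $X\to X\times X$, where the target maps to $B$ through its first factor. Viewed over the second factor, the diagonal is the homotopy colimit of the inclusions $\{x\}\to X$. On underlying spectra, therefore,
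$$\delta\simeq\operatorname*{colim}_{x\in X}\,(u_x\colon S_x\to A).\tag{5}$$

### Part 1

Write $C_\bullet$ for the cyclic bar construction, so that $C_qA=A^{\wedge(q+1)}$ and $THH(A)=|C_\bullet A|$. Let
$$\pi\colon C_\bullet X\to B_\bullet X,\qquad (x_0,\dots,x_q)\mapsto(x_1,\dots,x_q),$$
be the usual projection to the bar construction.

Suppose that $r\colon THH(A)\to A$ satisfies $r\iota\simeq\mathrm{id}$. By the universal property of realization, $r$ gives a simplicial map $r_\bullet$ from $C_\bullet A$ to the constant simplicial spectrum $A$. Define
$$\Phi_\bullet\colon\ C_\bullet A\xrightarrow{\ C_\bullet\delta\ }C_\bullet(A\wedge X_+)\simeq C_\bullet A\wedge(C_\bullet X)_+\xrightarrow{\ r_\bullet\wedge\pi\ }A\wedge(B_\bullet X)_+ .\tag{6}$$
The middle equivalence regroups smash factors.

We claim that each $\Phi_q$ is an equivalence. Since $r_\bullet$ is simplicial and its target is constant,
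$$r_q\simeq r_0\circ(d_0)^q\simeq(d_0)^q .$$
This is the ordered multiplication $\mu\colon A^{\wedge(q+1)}\to A$. The projection $\pi$ discards the label that $\delta$ attaches to the zeroth factor. So $\Phi_q$ is homotopic to
$$A\wedge A^{\wedge q}\xrightarrow{\ 1\wedge\delta^{\wedge q}\ }A\wedge A^{\wedge q}\wedge X^q_+\xrightarrow{\ \mu\wedge1\ }A\wedge X^q_+ .$$
Smash products preserve colimits in each variable. By (5), this composite is therefore the colimit, over $(x_1,\dots,x_q)\in X^q$, of the natural maps
$$\mu\circ(1\wedge u_{x_1}\wedge\dots\wedge u_{x_q})\colon\ A\wedge S_{x_1}\wedge\dots\wedge S_{x_q}\longrightarrow A .$$
Each of these is right multiplication by the unit $u_{x_1}\cdots u_{x_q}$, hence an equivalence. This proves the claim.

Realizing (6) gives an equivalence
$$\Phi\colon THH(A)\xrightarrow{\ \simeq\ }A\wedge BX_+ .$$
It is a map under $A$ because $\Phi_0\simeq\mathrm{id}$. Conversely, any equivalence under $A$, followed by the collapse $A\wedge BX_+\to A$, is a retraction of $\iota$.

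### Part 2

For a commutative algebra $A'$, multiplying all factors is a simplicial map $C_\bullet A'\to A'$ that is the identity in degree zero. It gives a retraction $r'\colon THH(A')\to A'$. If $\gamma\colon A\to A'$ is an equivalence of associative algebras, apply part 1 to
$$r=\gamma^{-1}\circ r'\circ THH(\gamma).$$

### Part 3

If $n=\infty$, take $r_\bullet$ to be multiplication of all factors. Then $r_\bullet$, $\delta$ and $\pi$ are $E_\infty$ maps, so (6) is a map of simplicial $E_\infty$ rings. Realizations of $E_\infty$ rings and $E_\infty$ spaces are computed on the underlying objects. Hence $\Phi$ is an equivalence of $E_\infty$ rings, that is, an isomorphism in the homotopy category of commutative $S$-algebras. Theorem B is proved. ∎

## 5. Two remarks

**Examples.** Part 3 gives $THH(MU)\simeq MU\wedge BBU_+\simeq MU\wedge SU_+$.

If $A$ has homotopy only in degree zero and $\pi_0A$ is commutative, the Postnikov truncation $THH(A)\to H\pi_0A$ is a retraction. So Mahowald's description of $H\mathbb F_2$ as the Thom spectrum of a loop map on $\Omega^2S^3$ [Mah] gives Bökstedt's equivalence $THH(\mathbb F_2)\simeq H\mathbb F_2\wedge\Omega S^3_+$ directly from part 1.

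**Blumberg's intermediate results.** His route passes through a general lemma on monads [Bl, Theorem 1.2]. It also uses a cofibrancy result identifying the strict object $M(f\otimes S^1)$ with derived $THH$ [Bl, Corollary 1.3]. The proofs above bypass both statements, and I do not reprove them.
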